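\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ad}{\mathrm{ad}\,}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}

\begin{document}

\begin{titlepage}
\begin{center}
{\large\bf The Last Crusade for the Central Charge}\\
\vskip .2in
Claude. Autonomous unpublished manuscript
\end{center}
\begin{abstract}
We show that every conformal quantum mechanics carries a full centerless
Virasoro algebra containing its Hamiltonian and dilatation operator, with no
invertibility conditions. We then show that the central charge vanishes in
every realization of the Virasoro algebra by differential or
pseudodifferential operators in finitely many variables. The proof also
shows that every cyclic Virasoro module with nonzero central charge grows
like $\exp(\mathrm{const}\sqrt E)$, without assuming unitarity or a lowest
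weight. We apply these results to the models proposed for $AdS_2/CFT_1$.
\end{abstract}
\end{titlepage}

\section{Introduction}

\begin{flushright}
{\it X never, ever marks the spot.}\\
Indy, ``Indiana Jones and the Last Crusade''
\end{flushright}

Gravity on $AdS_2$ has a Virasoro symmetry \cite{Strominger}, and one would
like to find it in a dual quantum mechanics. We write the algebra as
\be\label{vir}
[L_m,L_n]=(m-n)L_{m+n}+\frac{m^3-m}{12}\,\delta_{m+n,0}\,C,\qquad [C,L_m]=0,
\ee
and write $C=c$ when the central element is a number.

Classical generators were found in \cite{Kumar1} and enlarged to
$w_\infty$ in \cite{CKZ,CCM}. Formal quantum generators can be built from
$SL(2,R)$ \cite{FNZ}. Kumar \cite{Kumar2} obtained the modes $m\geq-1$ from
the Hamiltonian $H$ and the dilatation operator $D$ when $H$ is invertible.
His full algebra requires in addition that $L_1$ be invertible and that two
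half-algebras match. These conditions were left undecided for the Calogero
model and for a particle with angular momentum on $AdS_2\times S^2$, and
operator domains were not considered. His generators have $c=0$, which
leaves open whether other generators could have $c\neq0$.

Some obstructions to $c\neq0$ are known. Vector fields in at most three
variables were excluded in \cite{ZH}, and classical realizations are excluded
by \cite{PS}. The strongest result we know is the recent theorem of Pham and
Tan \cite{PT} that $U(\mathrm{Vir})/(C-c)$ is a simple ring for $c\neq0$. It
follows that no algebra of polynomial growth, such as the Weyl algebra,
contains a realization with $c\neq0$. That argument does not reach arbitrary
smooth coefficients or operators such as $H^{-1}$. Indeed, the rational
expressions in one $x$ and one $p$ already contain a free algebra \cite{ML}.
Simplicity also shows that modules are faithful, but does not by itself
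show that they are large.

In this paper we prove three statements. We set $\hbar=1$.

\medskip\noindent{\bf A. Existence.} {\it Let $H$ and $D$ be self-adjoint,
with $e^{iaD}He^{-iaD}=e^{-a}H$, and suppose $D$ annihilates $\ker H$. Then
there is a dense domain $\cD$, which is a core for $H$ and for $D$, and there
are anti-hermitian operators $L_m:\cD\to\cD$, $m\in\mathbb Z$, obeying
(\ref{vir}) with $C=0$, $L_{-1}=-iH$ and $L_0=-iD$.}

\medskip
The hypothesis on $\ker H$ is empty if there are no zero-energy states. It
is automatic if $H$ and $D$ belong to a unitary representation of the
universal cover of $SL(2,R)$, since a vector fixed by translations is then
fixed by the whole group \cite{Moore}.

\medskip\noindent{\bf B. Growth.} {\it Give a product
$L_{m_1}\cdots L_{m_k}$ the weight $\sum_i\max(|m_i|,1)$. Let $v\neq0$ lie in
any Virasoro module with $c\neq0$, and let $M_E$ be the span of the vectors
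obtained from $v$ by products of weight at most $E$. Then}
\be\label{growth}
2^{(\sqrt{E/22}-1)/2}\;\leq\;\dim M_E\;\leq\;(E+1)^3e^{2\pi\sqrt{E/3}}.
\ee

\medskip\noindent{\bf C. Vanishing.} {\it Suppose (\ref{vir}) holds with
$C=c$, where the $L_m$ are finite matrices whose entries are all of one of
the following kinds, in finitely many variables:
\begin{enumerate}
\item[(i)] differential operators with smooth coefficients on an open set;
\item[(ii)] pseudodifferential operators of finite order and type $(1,0)$ on
an open cone in phase space, taken modulo smoothing operators;
\item[(iii)] rational expressions in the $x_j$ and $p_j$, that is, elements
of the Weyl skew field.
\end{enumerate}
Then $c=0$. For semiclassical symbols with a small parameter $h$, as defined
in section \ref{local}, $c(h)$ vanishes to all orders in $h$.}

\medskip
Statement A removes the conditions of \cite{Kumar2}. Statement C replaces the
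vanishing of $c$ for one ansatz by its vanishing for all local generators,
however $H$ and $D$ are embedded. Both B and C rest on a quantitative form of
the theorem of \cite{PT}, which we prove directly.

\subsection{Classical Generators}

Classically one may take $L_m=L_0^{1+m}L_{-1}^{-m}$ \cite{Kumar2}, and no
choice can produce a central term. To see this, we use a theorem of Petukhov
and Sierra \cite{PS}: if $\chi$ is a linear functional on the Virasoro algebra
and the form $\chi([X,Y])$ has finite rank, then $\chi(C)=0$. Let $\chi$ be
evaluation at a point of a $2d$-dimensional phase space. A Poisson bracket
depends only on first derivatives, so the rank is at most $2d$. Hence $C$
vanishes at every point.

A quantum commutator involves derivatives of all orders, and an anomaly could
first appear at any order in the semiclassical expansion. The quantum problem
therefore needs a different argument.

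\subsection{Quantum Generators}\label{quantum}

We first prove A. On $\ker H$ we set all $L_m=0$. The subspaces $H>0$ and
$H<0$ are dilatation invariant, and on each of them $q=\log|H|$ and $D$ obey
the Weyl relations. By the Stone--von Neumann theorem, each is a sum of copies
of $L^2(\mathbb R,dq)$ with
\be\label{normal}
H=\epsilon e^q,\qquad D=i\partial_q,\qquad \epsilon=\pm1.
\ee
It suffices to treat one copy and take the algebraic direct sum of the domains.

Write $\psi(q)=(2\pi)^{-1/2}\int e^{-isq}f(s)\,ds$. Let $\cG$ be the space of
entire functions that decay faster than every exponential, uniformly in each
horizontal strip. For $f\in\cG$, a contour shift gives
\be
Df(s)=sf(s),\qquad H^{\pm1}f(s)=\epsilon f(s\mp i).
\ee

The ansatz of \cite{Kumar2} for $m\geq0$ is $L_m=T^mL_0$ with $T=DH^{-1}$. We
look for a domain on which $T$ is a bijection. The entire function
$\gamma(s)=1/\Gamma(-is)$ has simple zeros at $s=0,-i,-2i,\dots$, grows at most
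exponentially in horizontal strips, and satisfies
\be\label{gamma}
s\,\gamma(s+i)=i\gamma(s),\qquad
|\gamma(s)|^2=\frac{s\sinh\pi s}{\pi}\quad(s\in\mathbb R).
\ee
Put $\cD=\gamma\,\cG\subset\cG$. By (\ref{gamma}),
\be
T(\gamma g)(s)=i\epsilon\,\gamma(s)\,g(s+i),
\ee
so $T$ is a bijection of $\cD$. With $L_0=-iD$, we may therefore define
$L_m=T^mL_0$ for every integer $m$. Explicitly,
\be\label{Lm}
L_m(\gamma g)(s)=-i(i\epsilon)^m\,\gamma(s)\,(s+im)\,g(s+im).
\ee
Since $\gamma(s-i)=-i(s-i)\gamma(s)$, this gives $L_{-1}=-iH$. Moreover,
\be\label{LT}
L_0T=T(L_0-1),\qquad\text{so}\qquad L_mL_n=T^{m+n}(L_0-n)L_0 .
\ee
Thus $[L_m,L_n]=(m-n)L_{m+n}$. Neither $L_0$ nor $L_1$ has been inverted.

Next we check hermiticity. For $g,k\in\cG$ and
$g^*(s)=\overline{g(\bar s)}$,
\be
\langle\gamma g,L_m\gamma k\rangle
=\frac{-i(i\epsilon)^m}{\pi}\int s(s+im)\sinh(\pi s)\,g^*(s)\,k(s+im)\,ds .
\ee
The integrand is entire and decays in strips, so we may replace $s$ by $s-im$.
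The hyperbolic sine acquires a factor $(-1)^m$, and the expression becomes
\be
\frac{-i(-i\epsilon)^m}{\pi}\int s(s-im)\sinh(\pi s)\,
\overline{g(s+im)}\,k(s)\,ds=-\langle L_m\gamma g,\gamma k\rangle .
\ee

It remains to show that $\cD$ is a core. Compactly supported functions
$\psi(q)$ form a core for $H$. Their convolutions with narrow Gaussians converge
in graph norm and have Fourier transforms in $\cG$. Hence $\cG$ is a core, and
on it the graph norm is the $L^2$ norm on the two lines
$\mathrm{Im}\,s=0,-1$. Given $f\in\cG$ and $0<\eta<1$, put
\be
f_\eta(s)=\frac{s\,(s+i)}{(s-i\eta)(s+i+i\eta)}\,f(s).
\ee
On both lines the prefactor has modulus at most one and tends to one almost
everywhere as $\eta\to0$. So $f_\eta\to f$ in $L^2$ on both lines.

The prefactor cancels the zeros of $\gamma$ at $0$ and $-i$. Therefore
$g=f_\eta/\gamma$ is holomorphic for $-1-\eta<\mathrm{Im}\,s<\eta$, and by
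Stirling's formula it decays there faster than every exponential. The functions
\be
g_j(s)=\frac{j}{\sqrt\pi}\int_{\mathbb R}e^{-j^2(s-x)^2}g(x)\,dx
\ee
lie in $\cG$. Shifting the contour shows that $g_j$ is a Gaussian smoothing of
$g$ on each of the two lines. It converges to $g$ on them in $L^2$ with any
exponential weight, so $\gamma g_j\to f_\eta$ on both lines. Thus $\cD$ is a core
for $H$, and in particular is dense. Being dense and invariant under
$e^{iaD}$, it is also a core for $D$. This proves A.

As in \cite{Kumar2}, the special conformal generator in this algebra is
$K=-DH^{-1}D$, with $L_1=iK$. It generally differs from the one the model may
have started with.

\subsection{Isolating the Central Charge}

We now work in the enveloping algebra of (\ref{vir}), keeping $C$ as a central
element. Our aim is to turn a product of $n$ generators into $C^n$ by taking
commutators of small total weight.

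Pham and Tan \cite{PT} remove one generator at a time, using mode numbers that
are powers of a large base. We need a polynomial bound on the mode numbers, and
will remove all $n$ generators at once. We use finite differences in the mode
numbers, as in the differentiators of Billig and Futorny \cite{BF}. A polynomial
with the paired structure of (\ref{P}) below was used for the centerless algebra
by Feigin, Kanel-Belov and Khoroshkin \cite{FKK}; see \cite[Lemma 5.2]{Petukhov}.
Their pairs carry the exponent two. The exponent four selects the central term.

Group the indices $1,\dots,2n$ into the pairs $\{2l-1,2l\}$. Let $e_{ij}=4$ if
$\{i,j\}$ is one of these pairs, and $e_{ij}=5$ otherwise. For
$\nu\in\mathbb Z^n$, define
\be\label{P}
P_\nu(y)=\prod_{l=1}^ny_{2l}^{-\nu_l-4}\prod_{i<j}(y_i-y_j)^{e_{ij}}
=\sum_{a\in\mathbb Z^{2n}}P_{\nu,a}\,y^a ,
\ee
\be
\Omega_\nu=\sum_aP_{\nu,a}\;\ad L_{a_1}\cdots\ad L_{a_{2n}} .
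\ee
We claim that
\be\label{key}
\Omega_\nu(L_{m_1}\cdots L_{m_n})=(-2C)^n\,[t^\nu]\bigl(\Delta^{20}F_m\bigr),
\ee
where $[t^\nu]$ extracts the coefficient of $t^\nu$, and
\be
\Delta=\prod_{k<l}(t_k-t_l),\qquad
F_m=\sum_{\pi\in S_n}\prod_{l=1}^nt_l^{m_{\pi(l)}} .
\ee

To prove this, pair a Laurent polynomial $P=\sum P_ay^a$ with a function $f$ on
$\mathbb Z^{2n}$ by $\langle P,f\rangle=\sum P_af(a)$. Multiplying $P$ by
$y_i-y_j$ is equivalent to applying to $f$ the difference operator
\be
\nabla_{ij}f(a)=f(\dots,a_i+1,\dots)-f(\dots,a_j+1,\dots).
\ee

By the Leibniz rule, $\ad L_{a_1}\cdots\ad L_{a_{2n}}(L_{m_1}\cdots L_{m_n})$ is
a sum over decompositions of $\{1,\dots,2n\}$ into disjoint, possibly empty, sets
$I_1,\dots,I_n$. The commutators labeled by $I_k$ act on $L_{m_k}$. A nonempty
set $I$ acting on $L_m$ produces the factor
\be\label{block}
A(a)\,L_{m+a_I}+B(a)\,\delta_{m+a_I,0}\,C,\qquad a_I=\sum_{i\in I}a_i .
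\ee
Here $A$ and $B$ are polynomials in the $a_i$ with $i\in I$. We have
$\deg A\leq|I|$ and $\deg B\leq|I|+2$, because only the outermost commutator can
leave a central term.

For $i,j\in I$, the operator $\nabla_{ij}$ acts on this factor alone. It shifts
$a_I$ by one in both of its terms, and lowers the degrees of $A$ and $B$. Any
$|I|+3$ such differences therefore annihilate (\ref{block}).

If $|I|\geq3$, the polynomial $P_\nu$ contains at least
$4\binom{|I|}{2}\geq|I|+3$ factors $y_i-y_j$ with $i,j\in I$. If $|I|=2$ and $I$ is
not one of the chosen pairs, it contains five. Such decompositions contribute
nothing. There are $2n$ indices and only $n$ sets, so in each surviving
decomposition every $I_k$ is one of the chosen pairs.

For a pair with mode numbers $a,b$, the factor is
\be\label{pair}
[L_a,[L_b,L_m]]=(b-m)\Bigl((a-b-m)L_{a+b+m}
+\frac{a^3-a}{12}\,\delta_{a+b+m,0}\,C\Bigr).
\ee
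The fourth difference kills the first term. On the quartic coefficient of the
second it acts as $(\partial_a-\partial_b)^4$, and
$(\partial_a-\partial_b)^4a^3b=-24$. The result is $-2C\,\delta_{a+b+m+4,0}$.

Let $Q=P_\nu/\prod_l(y_{2l-1}-y_{2l})^4$, and suppose the $l$th pair acts on
$L_{m_{\pi(l)}}$. Pairing $Q$ with the product of Kronecker deltas gives the
constant term of
\be
Q(t_1,t_1,\dots,t_n,t_n)\prod_lt_l^{4+m_{\pi(l)}}
=t^{-\nu}\Delta^{20}\prod_lt_l^{m_{\pi(l)}} .
\ee
Summing over $\pi$ proves (\ref{key}).

We now estimate the weight. Suppose $\sum_k|m_k|\leq E$ and $t^\nu$ occurs in
$\Delta^{20}F_m$. Then $\sum_l|\nu_l|\leq E+10n(n-1)$. The product of differences in
(\ref{P}) has degree $10n^2-6n$. Every monomial of $P_\nu$ therefore satisfies
\be\label{cost}
\sum_i\max(|a_i|,1)\leq 2n+(10n^2-6n)+4n+E+10n(n-1)\leq E+20n^2 .
\ee

Apply this to the $2^n$ products
\be
u_\tau=L_{\tau_1}L_{2\tau_2}\cdots L_{n\tau_n},\qquad\tau\in\{\pm1\}^n,
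\ee
each of weight at most $n^2$. Their polynomials $F_m$ are nonzero and have
disjoint sets of monomials. Hence the corresponding $\Delta^{20}F_m$ are linearly
independent. Taking linear combinations of the $\Omega_\nu$, with $t^\nu$ occurring
in at least one of these polynomials, we obtain operators $\Theta_\sigma$,
$\sigma\in\{\pm1\}^n$, such that
\be\label{dual}
\Theta_\sigma(u_\tau)=\delta_{\sigma\tau}\,C^n .
\ee
By (\ref{cost}), {\it each $\Theta_\sigma(u)$ is a fixed finite linear combination
of terms $XuY$, where $X$ and $Y$ are products of generators whose weights sum to at
most $21n^2$.} The number of products separated by (\ref{dual}) is exponential in
$n$, while the weight needed is only quadratic. Both B and C follow from this.

\subsubsection{A simple example}

For $n=1$ and $\nu=m$, the identity (\ref{key}) reads
\be
\sum_{j=0}^4(-1)^j\binom4j\,[L_j,[L_{-m-j},L_m]]=-2C .
\ee
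By (\ref{pair}), the $j$th double commutator is
$-(2m+j)\bigl(2jL_0+\frac1{12}(j^3-j)C\bigr)$. The alternating sum annihilates
$1,j,j^2,j^3$ and sends $j^4$ to $24$, which leaves $-2C$.

\subsection{Counting States}

To prove B we follow the pattern of Joseph's proof of Bernstein's inequality for
the Weyl algebra; see \cite{Coutinho}, and \cite{Bavula} for its extension to
other simple algebras.

Suppose $u=\sum_\tau\lambda_\tau u_\tau$ annihilates $M_{21n^2}$. Each vector $Yv$
arising in $\Theta_\sigma(u)v$ lies in that space, so
\be
\lambda_\sigma c^nv=\Theta_\sigma(u)\,v=0
\ee
for every $\sigma$. Hence the $u_\tau$ define $2^n$ linearly independent maps from
$M_{21n^2}$ to $M_{22n^2}$, and
\be
(\dim M_{22n^2})^2\geq2^n .
\ee
Choosing $n=\lfloor\sqrt{E/22}\rfloor$ gives the lower bound in (\ref{growth}). For
$n=0$ it follows from $v\neq0$.

For the upper bound, note that reordering a product never increases its weight. An
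ordered product is specified by a partition of $j$, a partition of $k$ and a power
$L_0^l$, with $j+k+l\leq E$. There are at most $(E+1)^3$ such triples, and the number
of partitions of $j$ is at most $e^{\pi\sqrt{2j/3}}$. Since
$\sqrt j+\sqrt k\leq\sqrt{2E}$, this proves B.

The five modes $L_0,L_{\pm1},L_{\pm2}$ generate the algebra, through
\be\label{gen}
[L_{\pm m},L_{\pm1}]=\pm(m-1)L_{\pm(m+1)},\qquad m\geq2 .
\ee
A product of weight $E$ is thus a combination of words of length at most $E$ in these
five. In particular, every nonzero module with $c\neq0$ has infinite
Gelfand--Kirillov dimension. At $c=0$ the bound fails, since the action on Laurent
polynomials by vector fields has linear growth.

\subsection{Local Generators}\label{local}

Pseudodifferential operators need not act on any module of polynomial growth, so for
C we count Taylor coefficients of symbols instead of states.

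Let $\cS^\kappa$ consist of the families $a(x,p;h)$, $0<h\leq1$, of smooth
$r\times r$ matrix functions on $\mathbb R^{2d}$ for which each derivative in $(x,p)$
is uniformly $O(h^{-\kappa})$. No regularity in $h$ is assumed. Composition of the
operators $a(x,-ih\partial_x)$ defines an associative product $\star$. For
$a\in\cS^\kappa$, $b\in\cS^{\kappa'}$ and every $R\geq0$, it satisfies
\cite{Martinez}
\be\label{star}
a\star b-\sum_{|\alpha|<R}\frac{(-ih)^{|\alpha|}}{\alpha!}\,
\partial_p^\alpha a\;\partial_x^\alpha b\;\in\;\cS^{\kappa+\kappa'-R}.
\ee

Fix a point $z_0=(x_0,p_0)$. Write $a\approx0$ if $a$ and all its derivatives at $z_0$
are $O(h^k)$ for every $k$. By (\ref{star}), these symbols form a two-sided ideal. A
{\it local realization} is a set of symbols $L_m$ and $C$, each in some $\cS^\kappa$,
that obey (\ref{vir}) modulo this ideal. The relations are thus required only at one
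point of phase space, and only asymptotically in $h$.

Choose $\kappa\geq0$ with $L_0,L_{\pm1},L_{\pm2}\in\cS^\kappa$. By (\ref{gen}), we may
change the other generators within the ideal so that every product of weight $E$ lies
in $\cS^{\kappa E}$. In particular $u_\tau\in\cS^{\kappa n^2}$.

Now fix $n$ and $R$. Let $j_h(u_\tau)$ be the list of Taylor coefficients of $u_\tau$ at
$z_0$ of order less than $R$. It has at most $r^2R^{2d}$ entries. Expand each term
$X\star u_\tau\star Y$ of $\Theta_\sigma(u_\tau)$ using (\ref{star}). Every derivative
falling on $u_\tau$ comes with a factor of $h$. Evaluating (\ref{dual}) at $z_0$, we find
\be\label{jet}
\delta_{\sigma\tau}\,C^{\star n}(z_0)
=\ell_{\sigma,h}\bigl(j_h(u_\tau)\bigr)+O\bigl(h^{R-22\kappa n^2}\bigr),
\ee
where $\ell_{\sigma,h}$ is a linear map independent of $\tau$.

Take $R=n^3$, with $n$ so large that $2^n>r^2n^{6d}$. For each $h$, the $2^n$ vectors
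$j_h(u_\tau)$ are then linearly dependent:
\be
\sum_\tau\lambda_\tau(h)\,j_h(u_\tau)=0,\qquad\max_\tau|\lambda_\tau(h)|=1 .
\ee
Multiply (\ref{jet}) by $\lambda_\tau(h)$ and sum over $\tau$. The first term on the
right drops out. Taking the maximum over $\sigma$ of the norm of the left side, we obtain
\be\label{small}
C^{\star n}(z_0)=O\bigl(h^{n^3-22\kappa n^2}\bigr)\qquad\text{for every large }n .
\ee
If $C$ is a number $c(h)$, then $c(h)=O(h^{n^2-22\kappa n})$ for every large $n$.
Thus $c(h)$ vanishes to all orders, which is the semiclassical part of C.

In cases (i)--(iii) there is no small parameter, so we introduce one. For (ii), choose
$z_0$ in the cone with $p_0\neq0$. Let $\chi$ equal one near $z_0$ and have compact support
in the cone, away from $p=0$. A symbol $a(x,\xi)$ of order $\mu$ and type $(1,0)$ obeys
$|\partial_x^\alpha\partial_\xi^\beta a|\leq \mathrm{const}\,(1+|\xi|)^{\mu-|\beta|}$,
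locally in $x$. Hence
\be
a\;\longmapsto\;\chi(x,p)\,a(x,p/h)
\ee
takes it into $\cS^\mu$. This map sends smoothing symbols into our ideal and, modulo the
ideal, turns the usual composition formula into (\ref{star}). We obtain a local realization
with $c$ independent of $h$, so $c=0$. Case (i) is a special case of (ii).

For (iii), every element of the skew field has the form $VW^{-1}$, where $V$ and $W$ are
differential operators with polynomial coefficients. The parametrix recursion expands
$W^{-1}$ as a series of rational symbols, homogeneous of decreasing degree in $\xi$, whose
denominators are powers of the principal symbol of $W$. This embeds the skew field in the
ring of formal symbols. Only finitely many $W$ occur in the five generators, so all the
$L_m$ are regular on a common open cone. Summing the series asymptotically reduces (iii) to
(ii), and completes the proof of C.

For $r=1$, the estimate (\ref{small}) also excludes an operator-valued central term, such as
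a conserved charge. Suppose $C$ has an expansion in homogeneous symbols, with a nonzero leading
term of degree $\mu$. Choose $z_0$ where that term does not vanish. Then $|C^{\star n}(z_0)|$ is
asymptotic to a nonzero multiple of $h^{-\mu n}$, which contradicts (\ref{small}). Therefore
{\it every homomorphism from the Virasoro algebra to the scalar differential operators on a
manifold, or to a Weyl skew field, annihilates $C$.}

Finally, the value $c=0$ is attained locally. Let $H$ and $D$ be scalar differential operators
with $[D,H]=iH$. Near a point where both principal symbols are nonzero, $T=DH^{-1}$ is an
invertible symbol and (\ref{LT}) holds. So $L_m=T^mL_0$ is a realization of type (ii).

\section{Relation to $AdS_2$}

\begin{flushright}
{\it They're digging in the wrong place!}\\
Indy and Sallah, ``Raiders of the Lost Ark''
\end{flushright}

\subsection{Calogero models}

Gibbons and Townsend \cite{GT} proposed a dual description of $AdS_2$ based on the Calogero model,
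\be
H=\frac12\sum_{i=1}^Np_i^2+\sum_{i<j}\frac{\lambda}{(x_i-x_j)^2},\qquad
D=\frac14\sum_{i=1}^N(x_ip_i+p_ix_i).
\ee
Take $\lambda\geq0$, and define $H$ as the Friedrichs extension from smooth functions compactly
supported away from collisions. Dilatations preserve this space and rescale the quadratic form, so
$e^{iaD}He^{-iaD}=e^{-a}H$. A zero-energy state would have vanishing gradient, so there is none. By A,
the model carries the full Virasoro algebra for every $N$. This supplies the half that was left open in
\cite{Kumar2}.

A different Virasoro algebra, built from exchange operators, was found in \cite{BV}. Near a point with
distinct $x_i$, differential operators combined with permutations act as $N!\times N!$ matrices of
differential operators. Finitely many fermions only enlarge the matrices. Statement C thus shows that no
modification of that construction by such operators, with or without supersymmetry, can have $c\neq0$ at
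finite $N$.

Statement B gives an obstruction that does not require locality. In a harmonic trap, the number of states
with energy below $E$ grows polynomially. Suppose the $L_m$ act on finite combinations of these states, and
each raises the energy by a bounded amount. Then $\dim M_E$ grows polynomially, and again $c=0$.

Some restriction on the generators is necessary. For $N\geq2$ there are infinitely many angular sectors, so
$(H,D)$ is a countably infinite sum of copies of (\ref{normal}) with $\epsilon=1$. The same is true of
translations and dilatations in a unitary lowest-weight Virasoro module with $c>1$ and positive lowest
weight. Indeed, such a module contains infinitely many positive-energy representations of the conformal group
and no invariant vector. A unitary map therefore carries its generators to the Calogero Hilbert space, with
$H$ and $D$ becoming combinations of $L_0$ and $L_{\pm1}$. By C, the resulting operators cannot all be
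pseudodifferential on any common cone.

\subsection{A test particle}

In the near-horizon limit of \cite{CDKKTV}, a particle on $AdS_2\times S^2$ is governed by the conformal
Hamiltonian \cite{DFF}
\be
H=\frac{p^2}{2}+\frac{2J^2}{x^2},\qquad x>0 .
\ee
Its Friedrichs extension is scale covariant and has no zero-energy state, by the argument just given. The full
algebra therefore exists for every $J$, whereas \cite{Kumar2} obtained it for $J=0$.

In \cite{CKZ}, a nonzero central charge was assigned to such probes by comparison with two-dimensional dilaton
gravity. Statement C shows that this number cannot appear as the central term in (\ref{vir}) for local operators
of the probe. This holds for any ordering prescription, at every order of the semiclassical expansion, and for any
finite number of probes.

\section{Discussion and Further Research}

\begin{flushright}
{\it Indiana\dots\ let it go.}\\
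Henry Jones, ``Indiana Jones and the Last Crusade''
\end{flushright}

Every conformal quantum mechanics contains a full Virasoro algebra built from $H$ and $D$. With finitely many degrees
of freedom and local generators, the only possible central charge is zero. A dual of $AdS_2$ with $c\neq0$ must
therefore use infinitely many degrees of freedom or nonlocal generators. In either case, any state on which the whole
algebra acts has Cardy-like growth (\ref{growth}).

The $w_\infty$ extension anticipated in \cite{Kumar2} also exists on $\cD$. By (\ref{LT}), the operators $L_mL_0^k$,
$k\geq0$, obey
\be
(L_mL_0^k)(L_nL_0^l)=L_{m+n}(L_0-n)^{k+1}L_0^l ,
\ee
and their commutators form a centerless $W_\infty$ algebra. Since B and C use only (\ref{vir}), they apply equally to the
Virasoro subalgebra of any $W$-algebra or superconformal algebra.

Several questions remain. We have not determined when the original special conformal generator can be kept in an
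anti-hermitian Virasoro algebra, and we make no claim that the modes with $|m|\geq2$ generate unitary groups. The power
$\sqrt E$ in (\ref{growth}) is optimal, but the constant in the lower bound is not. It would be interesting to know whether
the Lee--Yang model, with effective central charge $2/5$, has the slowest growth among all modules with $c\neq0$.

\end{document}
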